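# Weak-exchange limit and continuity of the gaps in the one-dimensional Kondo lattice with Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Kondo chain with Coulomb interaction $U$ between conduction electrons is studied by rigorous inequalities. It is shown that the magnetization and the doping rise at least linearly above their thresholds, up to a logarithm. As a result, the bulk spin and charge gaps are continuous in $J$ and $U$, with Hölder exponent $1/2$ up to a logarithm. For every $U>0$ the charge gap tends to that of the Hubbard model as $J\to0$, with an explicit error bound. At large $U$ the approach is singular: for $(t/U)^{3/4}\ln^{3/2}(U/t)\ll J/t\le1$ the gap exceeds the Hubbard value by an amount of order $t^{1/3}J^{2/3}$.

---

The half-filled Kondo chain is the standard one-dimensional model of a Kondo insulator. Its strong-coupling limit is a product of local singlets and is well understood. The weak-coupling limit is harder, because at $J=0$ the localized spins are degenerate and the conduction spins are gapless. An arbitrarily small exchange therefore reconstructs the ground state, and it is not evident that the charge gap changes only slightly.

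In this article we prove that it does change only slightly, for every Coulomb interaction, and we find the order of the change at large $U$. Both results follow from an inequality that turns estimates of the energy per site into estimates of a gap. It applies to spin and to charge, and assumes nothing about the other sector.

The Hamiltonian is
$$
H=\sum_x k_x+J\sum_x\mathbf S_x\cdot\mathbf s_x+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\qquad k_x=-t\sum_\sigma(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm H.c.}), \tag{1}
$$
where $\mathbf S_x$ is a localized spin $1/2$, $\mathbf s_x$ is the conduction spin, and $t>0$. Rings have even length $L$ and are periodic for odd $L/2$, antiperiodic for even $L/2$.

There are two SU(2) symmetries. For spin we put $\mathbf q_x=2(\mathbf S_x+\mathbf s_x)$. For charge we put $q^z_x=n_x-1$ and $q^x_x+iq^y_x=2(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$. In both cases $q_x^z$ has integer eigenvalues, the on-site terms commute with $\mathbf q_x$, and $k_x$ commutes with $\mathbf q_x+\mathbf q_{x+1}$. We write $Q^a(w)=\sum_xw_xq^a_x$, $Q(w)=Q^z(w)$ and $Q=Q(1)$.

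Let $E_\mu$ be the ground-state energy of $H_\mu=H-\mu Q$, and $e(\mu)=\lim E_\mu/L$. We define
$$
g(\mu)=e(0)-e(\mu),\qquad m(\mu)=g'(\mu),\qquad \mu_c=\max\{\mu:g(\mu)=0\},\qquad\Delta=2\mu_c. \tag{2}
$$
The function $g$ is convex and even, and $m$ is the magnetization or the doping. Thus $\Delta_s$ is the critical Zeeman energy and $\Delta_c$ is the jump of the chemical potential at half filling. Throughout, $c$ and $C$ denote positive absolute constants.

For $U=0$, exact diagonalization [2] and a sigma-model analysis [3] indicated an exponentially small spin gap, and a much larger charge gap was found in Refs. [4,5]. Shibata, Nishino, Ueda and Ishii [1] included $U$ and extrapolated density-matrix renormalization-group data with an assumed finite-size form. They concluded that $\Delta_c$ tends to the Lieb–Wu gap [6] as $J\to0$. The model was later treated by bosonization [7]. On the rigorous side, the ground state is a unique singlet [8], and Tian showed that the charge gap is no smaller than the spin gap [9]. Grover recently proved a charge gap for the Hubbard model, which on the chain requires $U>4(1+\sqrt2)t$ [10].

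These results do not control the limit $J\to0$. The usual stability theorems [11] start from a gap in the entire spectrum. The finite-size criteria of Knabe [12] and of the recent proof of the Haldane gap [13] also concern the entire spectrum. We shall instead prove, for both symmetries and all real $J$ and $U$, that
$$
m(\mu_c+y)\ge\frac{c\,y}{t\ln^2(2+\mu_c/y)}\qquad(0<y\le t). \tag{3}
$$
Free electrons show that the linear dependence cannot be improved when $\mu_c=0$. Since $g(\mu_c+y)\ge\frac y2m(\mu_c+\frac y2)$, Eq. (3) implies
$$
g(\mu)\le\epsilon\quad\Longrightarrow\quad\mu\le\mu_c+r,\qquad r=C\sqrt{t\epsilon}\,\ln\!\big(2+\mu_c/\sqrt{t\epsilon}\big), \tag{4}
$$
provided $r\le t$.

The idea is that the carriers have integer $Q$ and so cannot be spread evenly. We locate them by a gentle measurement, raise the field where they are, and use reflection positivity to compare with a uniform field. Three tools are needed.

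The first is the twist of Lieb, Schultz and Mattis [14]. We have $\|k_x\|=2t$ and $k_x=k_x^++k_x^-$, where $k_x^\pm$ moves one unit of $q^z$ across the bond and $\|k^\pm_x\|\le2t$. Let $G=\exp[iQ^a(\theta)/2]$. Averaging over conjugation by $G$ and $G^\dagger$ multiplies $k_x$ by $\cos\frac12(\theta_{x+1}-\theta_x)$, so
$$
\big\|\tfrac12(GHG^\dagger+G^\dagger HG)-H\big\|\le\tfrac t4\sum_x(\theta_{x+1}-\theta_x)^2 . \tag{5}
$$
Applying this average with $a=y$ to $H_\mu\ge E_\mu$ gives
$$
H-\mu Q(\cos\theta)\ge E_\mu-\tfrac t4\sum_x(\theta_{x+1}-\theta_x)^2 . \tag{6}
$$
For an integer $\ell$, let $v_i(x)=\cos^2[\pi(x-i\ell)/2\ell]$ when $|x-i\ell|\le\ell$, and zero otherwise. Then $\sum_iv_i=1$ and $\sum_xv_i(x)=\ell$. We abbreviate $Q_i=Q(v_i)$. If $\cos\theta=\sum_i\sigma_iv_i$ with $\sigma_i\in\{0,\pm1\}$, the error in Eq. (6) is at most $Ct/\ell$ for each change of $\sigma_i$.

The second tool is the IMS localization formula [15]. Let $\alpha$ be a function of the $q^z_x$ that changes by at most $d_x$ when one unit crosses bond $x$. Measurement with the two amplitudes $\cos\alpha$ and $\sin\alpha$ multiplies each matrix element of $k_x^\pm$ by the cosine of this change. Hence
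$$
\|\cos\alpha\,H\cos\alpha+\sin\alpha\,H\sin\alpha-H\|\le2t\sum_xd_x^2 . \tag{7}
$$
For several such measurements the costs add, because $\prod_j\cos\delta_j\ge1-\frac12\sum_j\delta_j^2$.

The third tool is reflection positivity [16]. We describe a field by a word $\mathbf a=(h_1,\dots,h_n)$, with length $|\mathbf a|=n$ and reflection $\bar{\mathbf a}=(-h_n,\dots,-h_1)$. If $E(\mathbf a)$ is the ground-state energy of $H-Q(h)$ on a ring, then
$$
E(\mathbf{ab})\ge\tfrac12\big[E(\mathbf a\bar{\mathbf a})+E(\bar{\mathbf b}\mathbf b)\big]. \tag{8}
$$

To check this, number the sites of $\mathbf a$ by $0,-1,\dots$ and those of $\mathbf b$ by $1,2,\dots$. An electron operator on the right reads $P\otimes c$, where $P$ is the fermion parity on the left. Map the right space antiunitarily onto that of a chain $0,-1,\dots$ by $c_{1+x,\sigma}\mapsto(-1)^xc^\dagger_{-x,\sigma}P$ and by time reversal of the localized spins. This preserves the hopping and on-site terms and reverses $q^z$.

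A state is now a matrix $M$. Its energy is ${\rm Tr}\,MM^\dagger H_{\mathbf a}+{\rm Tr}\,M^\dagger MH_{\bar{\mathbf b}}$ plus four terms $\pm2t\,{\rm Re}\,{\rm Tr}\,M^\dagger TMT'^\dagger$, one for each spin direction and cut bond. Here $T$ and $T'$ are the operators $c^\dagger P$ at the corresponding ends of the two chains. With $M_1=(MM^\dagger)^{1/2}$ and $M_2=(M^\dagger M)^{1/2}$, the polar decomposition and the Schwarz inequality give
$$
2|{\rm Tr}\,M^\dagger TMT'^\dagger|\le{\rm Tr}\,M_1TM_1T^\dagger+{\rm Tr}\,M_2T'M_2T'^\dagger .
$$
On the two reflected rings our boundary conditions make all four signs negative. Using $M_1$ and $M_2$ as trial states proves Eq. (8).

We iterate Eq. (8) for blocks of unequal length, following Giuliani, Lebowitz and Lieb [17]. Let $e[\mathbf a]$ be the energy per site of the periodic word $\mathbf a\bar{\mathbf a}\mathbf a\bar{\mathbf a}\cdots$. For any word $\mathbf p$, put $D_n=E(\mathbf p(\mathbf a\bar{\mathbf a})^n\bar{\mathbf p})-E(\mathbf p\bar{\mathbf p})$. Cutting off $\bar{\mathbf p}$ gives $D_n\ge D_{2n}/2$, and therefore $D_1\ge2|\mathbf a|\,e[\mathbf a]$.

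Suppose that $\mathbf a_j$ equals a constant $\nu_j$, except for ramps of shape $v_i$ and length $\ell$ that bring it to zero at both ends. Equation (6) gives $|\mathbf a_j|\,e[\mathbf a_j]\ge|\mathbf a_j|\,e(\nu_j)-Ct/\ell$. One use of Eq. (8), followed by the bound on $D_1$ for each $\mathbf a_j$ in turn, yields
$$
E(0^k\mathbf a_1\cdots\mathbf a_n0^k)\ge E(0^{2k})+\sum_j\big[\,|\mathbf a_j|\,e(\nu_j)-Ct/\ell\,\big]. \tag{9}
$$

We next show that smeared charges are nearly integers. As in the theory of polarization [18], define $\phi_i\in(-\frac12,\frac12]$ by
$$
z_i=e^{2\pi i\phi_i}=\exp\Big[2\pi i\sum_{i\ell<x\le(i+1)\ell}v_i(x)q^z_x\Big].
$$
Then $Q_i-\phi_i+\phi_{i-1}$ is an integer. Let $\mu>0$, and let $\omega$ be any state commuting with $Q$. Put
$$
\lambda=\frac{\omega(H_\mu)-E_\mu+t/\ell}{\mu},\qquad b_i=\omega(Q_i)+C_0\lambda .
$$
Equation (6) with $\cos\theta=1-v_i$ shows that $b_i\ge0$ for a suitable constant $C_0$. We claim that
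$$
\omega(\min\{Q_i^2,1\})+|1-\omega(z_i)|\le C\Big(\lambda+\sum_{|k-i|\le3}b_k\Big). \tag{10}
$$

For the proof, let $v=v_{i-2}+\dots+v_{i+3}$ and $K=H_\mu-E_\mu+\mu Q(v)+Ct/\ell$. Take $X=Q(u)$ with $u=v_i$ or $u=v_i+v_{i+1}$. Equation (6) gives $K\ge\pm\mu X$. Use Eq. (7) with $\cos2\alpha=\sin(\pi X/2)$ for $|X|\le1$, and $\cos2\alpha={\rm sgn}\,X$ otherwise. The result is
$$
K+Ct/\ell\ge\mu X\cos2\alpha\ge\mu\min\{X^2,1\}, \tag{11}
$$
which bounds the first term of Eq. (10).

Now fix $u=v_i+v_{i+1}$ and define
$$
G=e^{i\pi Q^y(v_{i-1}+\dots+v_{i+2})/4},\qquad A=e^{i\pi(Q_{i-1}+Q_i)},\qquad B=e^{i\pi Q^x(u)/2}.
$$
Both $G$ and $A$ act only where $v=1$, so they commute with the field term in $K$. Since $K\ge0$, Eq. (5) gives $GKG^\dagger\le2K+Ct/\ell$, and likewise for $A$. The rotation $G$ turns $X$ into $\pm Q^x(u)$. Hence Eq. (11) bounds both $1-{\rm Re}\,B$ and $1-{\rm Re}\,B'$ by $C(K+t/\ell)/\mu$, where $B'=ABA^\dagger$.

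For $i\ell<x\le(i+1)\ell$, the operator $B$ reverses $q_x^z$. On every other site, either $B$ is trivial or $A$ is a rotation by $0$ or $2\pi$. Therefore $z_i=B'B^\dagger$. The numbers $\omega(B)$ and $\omega(B')$ are real, because a global $\pi$ rotation about the $z$ axis inverts both operators. Write
$$
z_i-1=(B'-1)(B^\dagger-1)+(B'-1)+(B^\dagger-1).
$$
The Schwarz inequality then gives $|1-\omega(z_i)|\le2[1-\omega(B)]+2[1-\omega(B')]$, which proves Eq. (10).

The central step is the following. Suppose that $g$ is differentiable at $\mu>0$, that $m=m(\mu)>0$, and put $\Lambda=\ln(2+\mu/tm)$. There are constants $c_1$ and $C_1$ such that
$$
m(\mu+\eta)-m(\mu-\eta)\ge m/5\qquad\text{for }\eta=C_1tm\Lambda^2,\quad\text{provided }m\Lambda\le c_1. \tag{12}
$$
If $\eta>\mu$, this follows from the evenness of $g$. We may thus assume that $tm\Lambda^2/\mu\le1/C_1$.

Choose a multiple of eight $N\le C\Lambda$, to be fixed below. Put $\ell=\lfloor\kappa/Nm\rfloor$ with a small constant $\kappa$; we have $\ell\ge1$ if $c_1$ is small. Choose $R=n\ell$ with $3/8<Rm<5/8$, and let $L\to\infty$ through multiples of $2R$. We denote by $\langle\cdot\rangle$ the equal mixture of ground states of $H_\mu$. It is translation invariant, and $\langle q_x^z\rangle\to m$.

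We first find places where the field can be removed cheaply. Let $Y=\max_{|i|\le N}\max(|\phi_i|,|Q_i|)$. Let $F=\sin\alpha$, where $\alpha=\pi/2$ for $Y\le1/32$, $\alpha=0$ for $Y\ge1/16$, and $\alpha$ is linear in between. We call the outcome with amplitude $F$ a *cut*. A hop changes $Y$ by at most $C/\ell$, and only $CN\ell$ bonds matter, so the measurement costs at most $CNt/\ell$.

By Eq. (10) and Markov's inequality, the probability of no cut is at most $CN(\ell m+t/\mu\ell)$. This is below $1/4$ if $\kappa$ is small and $C_1$ is large. Both outcomes have energy at least $E_\mu$, so the state $\omega=\langle F\cdot F\rangle/\langle F^2\rangle$ has $\lambda\le CNt/\mu\ell$.

In this state $|Q_i|,|\phi_i|\le1/16$ for $|i|\le N$. Hence $\sum_{|i|\le p}Q_i=\phi_p-\phi_{-p-1}$ holds exactly for $p<N$. Moreover $|\omega(\phi_i)|\le C|1-\omega(z_i)|$, since $|2\pi\phi-\sin2\pi\phi|\le C(1-\cos2\pi\phi)$. For $W_p=\sum_{|i|\le p}b_i$, Eq. (10) now gives
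$$
W_{p-4}\le W_p\le C(W_{p+4}-W_{p-4})+Cp\lambda\qquad(4\le p\le N-4).
$$
Thus $W_{p-4}\le\vartheta W_{p+4}+Cp\lambda$ with an absolute $\vartheta<1$. Iterating, and using $W_N\le CN(1+\lambda)$, we obtain $W_0\le CN\vartheta^{N/8}(1+\lambda)+C\lambda$. We fix $N$ so that $N\vartheta^{N/8}\le tm/\mu$. Since $tm/\mu\le\min(1,\lambda)$, it follows that $W_0\le C\lambda$, and therefore
$$
\mu\langle F^2Q_0\rangle\le CNt/\ell . \tag{13}
$$

We now perform this measurement around every point $jR$. In each block we also measure a sign $s_j$ from $X_j=\sum_{jn<i<(j+1)n}Q_i$. We choose the angle so that $s_j=1$ surely for $X_j\ge3/4$, and $s_j=-1$ surely for $X_j\le1/4$. This costs a further $Ct/\ell$ per block.

Let $\chi_j$ indicate that both ends of block $j$ are cut. Its mean is at least $1/2$. When $\chi_j=1$, the value of $X_j$ is within $1/8$ of an integer, so
$$
s_j(X_j-Rm)\ge1/4 . \tag{14}
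$$

To each set of outcomes we assign the field $h$ given by
$$
Q(h)=\mu Q-\mu\sum_{j\ \rm cut}Q_{jn}+\eta\sum_j\chi_js_jX_j .
$$
Between successive cuts it has the form required in Eq. (9), with $\nu=\mu$ or $\mu\pm\eta$. We always impose a cut and two field-free sites at the origin, which causes only errors bounded in $L$.

Apply Eq. (9) to the state after the measurement and average over outcomes. The terms $Le(\mu)$ and $\mu\langle Q\rangle$ cancel against $\langle H\rangle$. The measurement costs, the ramp costs and Eq. (13) contribute at most $CNt/\ell$ per block. Letting $L\to\infty$, we obtain
$$
CNt/\ell\ge\overline{\chi_j\big\{\eta s_jX_j-R[g(\mu+s_j\eta)-g(\mu)]\big\}},
$$
where the bar averages over outcomes and blocks.

Let $D$ be the left side of Eq. (12). Convexity gives $g(\mu+s\eta)-g(\mu)\le\eta(sm+D)$ for $s=\pm1$. If $RD<1/8$, Eq. (14) then implies $\eta/16\le CNt/\ell\le Ctm\Lambda^2$, which is false for large $C_1$. Hence $D\ge1/8R\ge m/5$, proving Eq. (12).

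To deduce Eq. (3), put $\Lambda_y=\ln(2+\mu_c/y)$ and $\delta=c_2y/t\Lambda_y^2$, with $c_2$ small. Suppose that $m<\delta$ throughout $(\mu_c,\mu_c+y)$. For $d=2^{-k}\delta$, consider the subinterval on which $d/2<m\le d$. There $\Lambda\le C[k+\Lambda_y\ln(1/c_2)]$, and $m\Lambda\le c_1$ because $y\le t$.

By Eq. (12), $m$ gains at least $d/10$ across every interval of length $Ctd[k+\Lambda_y\ln(1/c_2)]^2$ centered at a point of differentiability in this subinterval. Six disjoint intervals of this kind cannot fit inside it. Summing over $k$ gives $y\le Cc_2\ln^2(1/c_2)\,y$, a contradiction. This completes the proof of Eq. (3).

We should relate Eq. (2) to the excitation energies used in Ref. [1], which are those of the sector $Q=2$. Take $0<\mu<\mu_c$, so that the ground-state density $m_L$ of $H_\mu$ tends to zero. Choose $\ell\to\infty$ with $\ell m_L\to0$ and $\ell/L\to0$. Switching off the field on $2\ell$ sites, with ramps of length $\ell$, costs $o(1)$. Equation (9) then gives $E_\mu\ge Le(0)+f(2\ell)-o(1)$, where $f(n)=E(0^n)-ne(0)$.

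The sequence $f(2n)$ is bounded, and concave by Eq. (8), so it converges. Hence $E_\mu\ge E(0^L)-o(1)$. Every state of the ring with $Q=2$ therefore lies at least $\Delta-o(1)$ above the ground state. Our lower bounds thus hold for that definition as well. Our upper bounds refer to Eq. (2), which can be smaller if carriers form larger clusters.

We turn to the consequences, beginning with the spin gap. Changing $(J,U)$ to $(J',U')$ changes $e(\mu)$ by at most $\epsilon=|J-J'|+|U-U'|$. Let $\Delta\le\Delta'$ be the two gaps. Then $g(\mu_c')\le2\epsilon$, and Eq. (4) gives
$$
\Delta'-\Delta\le C\sqrt{t\epsilon}\,\ln\!\big(2+\Delta/\sqrt{t\epsilon}\big), \tag{15}
$$
whenever the right side is at most $t$. The spin gap is therefore continuous in the whole $(J,U)$ plane, and the spin-gapped region is open.

The same inequality controls the extrapolation from finite systems. For an open chain of $L$ sites, let $\mathcal E(q)$ be the lowest energy with $Q=q$, and $\mathcal E$ the lowest energy overall. Joining copies of the chain shows that its ground-state energy in the field $\mu$ lies between $Le(\mu)$ and $Le(\mu)+2t$. Its energy gain in the field thus differs from $Lg(\mu)$ by at most $2t$. Define
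$$
\Delta_L=2\min_{q>0}\frac{\mathcal E(q)-\mathcal E+2t}{q}.
$$
At $\mu=\Delta_L/2$ the gain is exactly $2t$. Hence $\Delta_L\ge\Delta$ and $g(\Delta_L/2)\le4t/L$, so that
$$
0\le\Delta_L-\Delta\le\frac{Ct}{\sqrt L}\ln\!\Big(2+\frac{\Delta\sqrt L}{t}\Big) \tag{16}
$$
once the right side is at most $t$. No scaling form is assumed here, although the constant is not optimized for numerical use.

Equations (15) and (16) hold equally for the charge gap. At $J=0$ the localized spins decouple, and $\Delta_c$ is the gap of the Hubbard chain. The Bethe-ansatz solution [6,19] gives it as
$$
\Delta_H(U)=U-4t+8t\int_0^\infty\frac{J_1(p)\,dp}{p\,(1+e^{pU/2t})},
$$
where $J_1$ is the Bessel function. It is positive for all $U>0$. Equation (15) becomes
$$
|\Delta_c(J,U)-\Delta_H(U)|\le C\sqrt{t|J|}\,\ln\!\big(2+\Delta_H/\sqrt{t|J|}\big), \tag{17}
$$
again when the right side is at most $t$. This proves the limit inferred in Ref. [1], for every $U>0$ and either sign of $J$. In particular, when $\Delta_H\le t$, we have $\Delta_c\ge\Delta_H/2$ for all $|J|\le c\Delta_H^2/t$.

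At large $U$ we can determine the sign and order of the correction. For $U\ge10t$ we shall show that
$$
c\,t^{1/3}J^{2/3}\le\Delta_c-(U-4t)\le C\,t^{1/3}J^{2/3}\qquad\text{if}\quad C\Big(\frac tU\Big)^{3/4}\ln^{3/2}\frac Ut\le\frac Jt\le1 . \tag{18}
$$
Since $\Delta_H=U-4t+O(t^2/U)$, the same bounds hold for $\Delta_c-\Delta_H$. The infinite-$U$ model was studied in Ref. [20], and the exponent reflects the familiar balance between kinetic energy and a string of broken bonds [21]. What Eq. (4) adds is control at finite $U$ and for any number of holes.

Consider $H+\mu Q$ on an open chain, with $\mu=U/2-2t+y$ and $0\le y\le t$. Measure energies from $e_*=-U/4-3J/4$ per site. A hole costs at least $2t-y$ and a doubly occupied site at least $U-2t$. A singly occupied site costs $J(1-\Pi)$, where $\Pi$ projects on the Kondo singlet.

Let $p_x$ project on the states with no double occupancy at $x$ or $x+1$. The Schwarz inequality gives
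$$
k_x\ge p_xk_xp_x-(2t+U/8)(1-p_x)-32t^2/U .
$$
After this replacement the doubly occupied sites are immobile and still cost at least $t$ each. They separate the chain into segments containing only electrons and holes.

Put $\ell=\lceil(t/J)^{1/3}\rceil+1$ and divide each segment into boxes of between $\ell$ and $2\ell$ sites. On each bond, the projected hopping plus $t$ times the number of holes is nonnegative. We use the cost $2t$ of each hole to form these terms, and drop those joining different boxes. Inside a box the hopping leaves the sequence of electron spins unchanged, and the holes move as spinless fermions with Neumann boundary conditions. With $k\ge2$ holes their kinetic energy is at least $ckt/\ell^2$.

For one hole at position $x$ in a box of $\ell'$ sites, let $\psi(x)$ be the spin wave function. The energy is $t\mathcal D+J\mathcal N$, where
$$
\mathcal D=\sum_x\|\psi(x+1)-\psi(x)\|^2,\qquad\mathcal N=\sum_x(\psi(x),N_x\psi(x)),
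$$
$$
N_x=\sum_{j<x}(1-\Pi_{j,j})+\sum_{j\ge x}(1-\Pi_{j,j+1}).
$$
Here $\Pi_{j,i}$ projects the $j$th electron and the $i$th localized spin on a singlet. A spin cannot form singlets with two partners; precisely, $\Pi_{j,j}+\Pi_{j,j+1}\le3/2$. Therefore
$$
\sum_xN_x\ge\tfrac12\sum_j\min(j,\ell'-j)\ge c\ell^2 .
$$

Let $\bar\psi$ be the mean of $\psi(x)$. The Poincaré inequality gives $\sum_x\|\psi(x)-\bar\psi\|^2\le C\ell^2\mathcal D$. Since $0\le N_x\le2\ell$, we obtain $c\ell^2\|\bar\psi\|^2\le2\mathcal N+C\ell^3\mathcal D$. Consequently $\|\psi\|^2\le C(\mathcal N/\ell+\ell^2\mathcal D)$, and the energy is at least $c\min(t/\ell^2,J\ell)$.

Every box thus has energy at least $y$ per hole if $y=c\,t^{1/3}J^{2/3}$. A segment shorter than $\ell$ can fail this bound only when it contains one hole. The deficit is then at most $y\le t$, and is paid by the doubly occupied site at its right end. It follows that
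$$
e(0)\ge e(\mu)\ge e_*-32t^2/U . \tag{19}
$$
The product of singlets gives $e(0)\le e_*$, so $g(\mu)\le32t^2/U$. By Eq. (4),
$$
\mu_c\ge U/2-2t+y-Ct\sqrt{t/U}\,\ln(U/t).
$$
In the stated range of $J$ the last term is at most $y/2$, which proves the lower bound in Eq. (18).

For the upper bound, let $y$ be arbitrary and put one hole in the lowest standing wave of each box of $\ell$ sites. The energy per box, measured from $\ell e_*$, is at most $-y+\pi^2t/\ell^2+J\ell$. Comparison with the bound on $e(0)$ in Eq. (19) shows that $g(\mu)>0$ once
$$
y>\pi^2t/\ell^2+J\ell+32\ell t^2/U .
$$
The right side is at most $Ct^{1/3}J^{2/3}$, and Eq. (18) follows.

Thus the exchange raises the charge gap in this range, and much faster than the linear dependence found at large $J$ in Ref. [1]. It also follows that the exponent $1/2$ in Eq. (17) cannot be raised above $2/3$ uniformly in $U$. We have not determined the coefficient in Eq. (18), or the correction at fixed $U$ below the stated range of $J$. Nor do these arguments prove that the gaps are positive at every coupling, or establish the exponential law for the spin gap.
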